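\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Concentration of Hawking Type Surfaces]{A Short Proof of the Concentration Theorem for Hawking Type Surfaces}
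\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Friedrich proved that area constrained critical spheres of the Hawking energy, with Hawking functional not much above $4\pi$, can shrink to a point only where $\Sc+\frac35(\tr K)^2+\frac15|K|^2$ is critical. We derive this, and its analogue for all Hawking type functionals, from three first variations: a dilation, the mean curvature vector, and a vector field that is Killing to first order at one point. The proof uses no pointwise curvature estimate and no parametrization over a round sphere.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of A. Friedrich \cite{F} on the location of small critical surfaces of the Hawking energy.

Let $(M,g)$ be a smooth Riemannian three manifold with a smooth symmetric $2$-tensor $K$. In general relativity $M$ is a spacelike slice and $K$ is its second fundamental form. By a \emph{sphere} $\Sigma\subset M$ we mean a smooth immersion of $S^2$ together with a unit normal $\nu$. We write $\gamma$ for the induced metric, $A(v,w)=g(\nabla_v\nu,w)$ for the second fundamental form, $H=\tr_\Sigma A$ for the mean curvature and $\Ao=A-\frac12H\gamma$. The area $\AAA[\Sigma]=|\Sigma|=4\pi R^2$ defines the radius $R$. With $P=\tr K-K(\nu,\nu)$, the Hawking energy \cite{Haw} is
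\[
\EE[\Sigma]=\frac{R}{8\pi}\bigl(4\pi-\HH[\Sigma]\bigr),\qquad\text{where}\qquad \HH[\Sigma]=\frac14\int_\Sigma (H^2-P^2)\dmu .
\]
So $\EE$ and $\HH$ have the same critical points at fixed area. More generally, a smooth function $L$ on the unit tangent bundle $SM$ defines a \emph{Hawking type} functional
\[
\HH_L[\Sigma]=\WW[\Sigma]+\int_\Sigma L(x,\nu)\dmu,\qquad \WW[\Sigma]=\frac14\int_\Sigma H^2\dmu .
\]
A sphere is \emph{area constrained critical} for $\HH_L$ if there is a $\lambda\in\R$ such that
\begin{equation}\label{eq_critical}
\delta_X\HH_L=\lambda\,\delta_X\AAA\qquad\text{for all vector fields $X$ along $\Sigma$.}
\end{equation}
A point $p$ is a \emph{concentration point} of $\HH_L$ if every sufficiently small geodesic ball $\BB_r(p)$ contains such a sphere $\Sigma_r$. The theorem in question is the following.

\begin{theorem}[cf. {\cite[Theorem 1.2]{F}}]\label{thm_hawking}
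There is a universal constant $\epsilon_0>0$ with the following property. If $p$ is a concentration point of $\HH$ whose spheres satisfy $\HH[\Sigma_r]\le4\pi+\epsilon_0^2$, then
\[
\nabla\Bigl(\Sc+\frac35(\tr K)^2+\frac15|K|^2\Bigr)=0\quad\text{at }p .
\]
\end{theorem}

In Section \ref{section_position} we deduce it from a statement for arbitrary $L$. For a function $f$ on $SM$ let $\bar f(x)$ be its mean value over the unit sphere $S_xM$, and put
\[
\Phi_L:=\Sc-6\bar L .
\]

\begin{theorem}\label{thm_general}
There is a universal constant $\epsilon_0>0$ with the following property. For every smooth $L$ and every $p\in M$ there are $r_0,C>0$ such that each area constrained critical sphere $\Sigma\subset\BB_r(p)$ of $\HH_L$ with $r\le r_0$ and $\HH_L[\Sigma]\le4\pi+\epsilon_0^2$ satisfies
\[
R\le Cr\qquad\text{and}\qquad\sup_\Sigma|\nabla^M\Phi_L|\le CR .
\]
In particular, if such spheres exist for arbitrarily small $r$, then $p$ is a critical point of $\Phi_L$.
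\end{theorem}

In \cite{F} the manifold has bounded geometry and $\epsilon_0$ depends on the data. Theorem \ref{thm_general} also contains the criterion for general $L$ in \cite[Theorem 3.6(2)]{F}, as we check in Appendix \ref{appendix_sphere}. The small sphere expansion \cite[Theorem 1.3]{F} is a by-product, see Corollary \ref{cor_expansion}. The existence of minimizers, also treated in \cite{F}, is a separate question which we neither use nor address.

For $L=0$ the result is due to T. Lamm and J. Metzger \cite{LM1,LM2}; for the gradient bound see \cite[Theorem 1.3]{Me}. In that case there are refinements which we do not recover: P. Laurain and A. Mondino \cite{LaMo} allow any energy bound below $8\pi$, and Metzger \cite{Me} improves the gradient bound at a suitable center. Friedrich follows Lamm and Metzger and varies $\Sigma$ with normal speed $g(b,\nu)/H$ for a constant vector $b$. This requires pointwise control of $H$, which comes from an $L^2$ estimate for $\nabla^2H$. The variation is then evaluated in coordinates around a center of mass, using the parametrization of C. De Lellis and S. M\"uller \cite{DM1,DM2}. A second proof, by A. Pe\~nuela Diaz \cite[Theorem 2.10]{PD}, starts from Friedrich's a priori estimates and expands the Euler--Lagrange operator on perturbed geodesic spheres.

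We move $\Sigma$ instead along an ambient vector field $X$ for which $\Lie_Xg$ and its first derivatives vanish at a point of $\Sigma$. The leading term of the variation is then an integral of a function of the normal, so we only need to know that the normals are almost uniformly distributed. Section \ref{section_averages} shows this when $\Ao$ is small in $L^2$, by averaging an identity of L. Simon \cite{Si} over the points where $\Sigma$ touches its smallest enclosing ball. The required decay of $\Ao$ follows from the variation $X=H\nu$. Apart from textbook surface theory, the only result we quote is the Michael--Simon inequality.

Several ingredients are borrowed. The splitting \eqref{eq_split} and the use of a dilation to bound $\lambda$ come from \cite{LM1,LM2}. Combining the Willmore equation with a Simons type identity is familiar from the integral inequalities of H. Li \cite{Li}, and absorbing the nonlinear term by the Michael--Simon inequality is the method of E. Kuwert and R. Sch\"atzle \cite{KS}. Simon's identity was used for diameter bounds in \cite{Si,To}. Translations serve as test fields for large Willmore spheres in \cite{EKMS}, and approximate Killing fields are a standard tool in relativity, see for instance \cite{Har}.

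\section{Averages over Small Spheres}\label{section_averages}

Fix $L$ and $p\in M$. The letter $c$ denotes universal constants. The letter $C$ and the symbol $O(\cdot)$ refer to constants that may depend on $g$ and $L$ in a fixed compact neighborhood of $p$, but not on $\Sigma$ or $r_0$. The radius $r_0$ depends on the same data and will be decreased finitely many times. We take it so small that normal coordinates exist on $\BB_{3r_0}(q)$ for all $q\in\BB_{r_0}(p)$. We write $\|\cdot\|$ for the norm of $L^2(\Sigma)$.

Let $G=\Ric-\frac12\Sc g$. The Gauss curvature of a sphere $\Sigma$ is
\begin{equation}\label{eq_gauss}
\kappa=\tfrac14H^2-\tfrac12|\Ao|^2-G(\nu,\nu).
\end{equation}
By the Gauss--Bonnet theorem,
\begin{equation}\label{eq_split}
\HH_L[\Sigma]=4\pi+\UU[\Sigma]+\int_\Sigma F(x,\nu)\dmu,
\end{equation}
where $\UU[\Sigma]:=\frac12\|\Ao\|^2$ and $F(x,v):=G_x(v,v)+L(x,v)$. The mean of $G(v,v)$ over $S_xM$ is $\frac13\tr G=-\frac16\Sc$, so
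\begin{equation}\label{eq_Fbar}
\bar F=-\tfrac16\Phi_L .
\end{equation}

We begin in Euclidean space. The following lemma takes the place of the De Lellis--M\"uller estimates.

\begin{lemma}\label{lemma_euclid}
Let $\Sigma\subset\R^3$ be a sphere with $\|\Ao\|\le1$, and let $\rho$ be the radius of the smallest closed ball containing it. Then every smooth function $\varphi$ on $S^2$ satisfies
\[
\Bigl|\rho^{-2}\int_\Sigma\varphi(\nu)\dmu-\int_{S^2}\varphi\Bigr|\le c\,\|\Ao\|\sup|\varphi| .
\]
\end{lemma}

\begin{proof}
After scaling and translating, the ball is the unit ball around $0$. The Gauss map has Jacobian $\kappa$, and it has degree one because $\int_\Sigma\kappa\dmu=4\pi$. Hence $\int_\Sigma\varphi(\nu)\kappa\dmu=\int_{S^2}\varphi$, and it suffices to show that $\int_\Sigma|\kappa-1|\dmu\le c\|\Ao\|$.

We first recall Simon's identity. Let $y$ be a point of $\Sigma$, with $m\ge1$ preimages, and put $w_y=\langle x-y,\nu\rangle/|x-y|^2$. This function is bounded, since $\Sigma$ is smooth. The field $(x-y)/|x-y|^2$ has tangential divergence $2w_y^2$. Apply the divergence theorem outside small discs around the preimages of $y$ and let the discs shrink. This gives $\int_\Sigma2w_y^2\dmu=\int_\Sigma Hw_y\dmu-2\pi m$. As $\|H\|^2=16\pi+2\|\Ao\|^2$ by \eqref{eq_gauss}, we obtain
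\begin{equation}\label{eq_simon}
\|H-4w_y\|^2=\|H\|^2-16\pi m\le2\|\Ao\|^2 .
\end{equation}

The origin lies in the convex hull of the contact set $\Sigma\cap S^2$. Otherwise a plane would strictly separate the two, and moving the center slightly towards that plane would produce a smaller enclosing ball. So $0=\sum_it_iy_i$ is a finite convex combination of points $y_i\in\Sigma$ with $|y_i|=1$. Then $\sum_it_i(x-y_i)=x$ and $\sum_it_i|x-y_i|^2=1+|x|^2$, whence
\[
e:=H-\frac{4\langle x,\nu\rangle}{1+|x|^2}=\sum_it_i\,\frac{|x-y_i|^2}{1+|x|^2}\,(H-4w_{y_i}).
\]
The fractions in the sum are at most $2$, so \eqref{eq_simon} yields $\|e\|\le2\sqrt2\,\|\Ao\|$. The definition of $e$ gives $|H|\le2+|e|$, and therefore
\[
\kappa\le\tfrac14H^2\le1+|e|+\tfrac14e^2 .
\]
Finally, $2|\Sigma|=\int_\Sigma H\langle x,\nu\rangle\dmu\le\|H\|\,|\Sigma|^{1/2}$ shows that $|\Sigma|\le4\pi+\frac12\|\Ao\|^2$. Altogether,
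\begin{align*}
\int_\Sigma|\kappa-1|\dmu&=2\int_\Sigma(\kappa-1)_+\dmu+|\Sigma|-4\pi\\
&\le2|\Sigma|^{1/2}\|e\|+\tfrac12\|e\|^2+\tfrac12\|\Ao\|^2\le c\,\|\Ao\| .\qedhere
\end{align*}
\end{proof}

We return to $M$. The next lemma is the usual area bound.

\begin{lemma}[cf. {\cite[Lemma 2.2]{LM1}}]\label{lemma_area}
Let $\Sigma\subset\BB_r(p)$, $r\le r_0$, be a sphere with $\HH_L[\Sigma]\le5\pi$ or with $\|\Ao\|\le1$. Then $R\le cr$ and $\|A\|\le c$.
\end{lemma}

\begin{proof}
In either case $\WW[\Sigma]\le5\pi+C|\Sigma|$. In normal coordinates at $p$ the position field satisfies $\Div_\Sigma x\ge1$. Thus $|\Sigma|\le\int_\Sigma Hg(x,\nu)\dmu\le r\|H\|\,|\Sigma|^{1/2}$, so that $|\Sigma|\le4r^2(5\pi+C|\Sigma|)$. For small $r_0$ it follows that $|\Sigma|\le cr^2$ and $\WW[\Sigma]\le c$. Integrating \eqref{eq_gauss} now gives $\|\Ao\|\le c$.
\end{proof}

In particular we may assume $|\Sigma|\le1$ from now on.

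\begin{prop}\label{prop_average}
There is a universal $\epsilon_1\in(0,1]$ such that every sphere $\Sigma\subset\BB_{r_0}(p)$ with $\|\Ao\|\le\epsilon_1$ has $\diam_M\Sigma\le8R$. Moreover, if $q\in\Sigma$ and $f$ is a smooth function on the unit tangent bundle of $\BB_{3r_0}(q)$, then
\[
\Bigl|\int_\Sigma f(x,\nu)\dmu-|\Sigma|\,\bar f(q)\Bigr|\le C\,\|f\|_{C^1}\,R^2\bigl(R+\|\Ao\|\bigr).
\]
\end{prop}

\begin{proof}
Let $d=\diam_M\Sigma\le2r_0$. Use normal coordinates at $q$ and mark Euclidean quantities by $E$. Since $\|A\|\le c$, the comparison estimates \eqref{eq_compare1} and \eqref{eq_compare2} give
\[
\|\Ao_E\|_E\le2\|\Ao\|+Cd .
\]
If $\epsilon_1$ and $r_0$ are small, Lemma \ref{lemma_euclid} with $\varphi=1$ yields $2\pi\rho^2\le|\Sigma|_E\le8\pi R^2$. Hence $d\le4\rho\le8R$.

Next apply Lemma \ref{lemma_euclid} to $\varphi=f(q,\cdot)-\bar f(q)$, which has mean zero:
\[
\Bigl|\int_\Sigma\bigl(f(q,\nu_E)-\bar f(q)\bigr)\dmu_E\Bigr|\le C\sup|f|\,R^2\bigl(R+\|\Ao\|\bigr).
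\]
By \eqref{eq_compare1} and $|x|\le8R$, replacing $f(q,\nu_E)$ by $f(x,\nu)$ and $\mu_E$ by $\mu$ changes the integral by at most $C\|f\|_{C^1}R^3$.
\end{proof}

\section{Position of Critical Spheres}\label{section_position}

We need the first variations of the terms in \eqref{eq_split}. For a function $f$ on $SM$, let $d_Vf$ be its derivative along the fiber. Let $d_Mf$ be its derivative in the base point, the unit vector being moved by parallel transport. Under a variation with velocity $X$ the normal has covariant derivative $-\sum_ig(\nabla_{e_i}X,\nu)e_i$, where $e_1,e_2$ is an orthonormal frame of $\Sigma$. Therefore
\begin{equation}\label{eq_var_f}
\delta_X\int_\Sigma f(x,\nu)\dmu=\int_\Sigma\Bigl(d_Mf(X)-\sum_ig(\nabla_{e_i}X,\nu)\,d_Vf(e_i)+f\Div_\Sigma X\Bigr)\dmu .
\end{equation}
For $\UU$ a rough bound is enough.

\begin{lemma}\label{lemma_var_U}
Let $X$ be a smooth vector field on a neighborhood of $\Sigma$ in $M$, let $a\in\R$, and put $k=\Lie_Xg-2ag$. Then
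\[
|\delta_X\UU|\le c\,\|\Ao\|\Bigl(\|A\|\sup_\Sigma|k|+R\sup_\Sigma|\nabla^Mk|\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\psi_t$ be the flow of $X$. As $\UU$ is scale invariant, $\UU[\psi_t(\Sigma)]$ equals the value of $\UU$ on the fixed surface $\Sigma$ in the metric $g_t=e^{-2at}\psi_t^*g$. At $t=0$ we have $\partial_tg_t=k$, and the $t$-derivative of the connection $\nabla^t$ is bounded by $c|\nabla^Mk|$. Put $n=g(\nu,\cdot)$. For tangent vector fields $v,w$, the second fundamental form with respect to $g_t$ is
\begin{equation}\label{eq_A_metric}
A_t(v,w)=-\frac{n(\nabla^t_vw)}{|n|_{g_t}} .
\end{equation}
Hence $\partial_tA_t$, and with it $\partial_t\Ao_t$, is bounded at $t=0$ by $c(|k||A|+|\nabla^Mk|)$. The derivative of $|\Ao_t|^2\dmu_t$ is then bounded by $c|\Ao|(|k||A|+|\nabla^Mk|)\dmu$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{A Priori Bounds}

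\begin{prop}\label{prop_apriori}
There is a universal $\epsilon_2\in(0,\epsilon_1]$ such that every area constrained critical sphere $\Sigma\subset\BB_{r_0}(p)$ of $\HH_L$ with $\|\Ao\|\le\epsilon_2$ satisfies
\[
|\lambda|\le C\qquad\text{and}\qquad\|\Ao\|\le CR .
\]
\end{prop}

\begin{proof}
Recall that $\|A\|\le c$. Take normal coordinates at a point of $\Sigma$, so that $|x|\le8R$ on $\Sigma$, and test \eqref{eq_critical} with $X=x$. The tensor $k=\Lie_Xg-2g$ has components $x^l\partial_lg_{ij}$, so $k=O(|x|^2)$ and $\nabla^Mk=O(|x|)$. By \eqref{eq_split}, \eqref{eq_var_f} and Lemma \ref{lemma_var_U} we have $\delta_X\HH_L=O(R^2)$. On the other hand $\delta_X\AAA=\int_\Sigma\Div_\Sigma x\dmu\ge|\Sigma|$. Thus $|\lambda|\le C$.

For the second claim put $Q=\int_\Sigma|\Ao|^4\dmu$ and $\Theta=1+\|\nabla\Ao\|$. The Codazzi equation reads $2\Div\Ao=\nabla H+2\Ric(\nu,\cdot)^T$, and $|\Div\Ao|^2\le2|\nabla\Ao|^2$. Since $|\Sigma|\le1$, it follows that
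\begin{equation}\label{eq_codazzi}
\int_\Sigma|\nabla H|\dmu=O(\Theta),\qquad\|\nabla H\|^2=4\|\Div\Ao\|^2+O(\Theta).
\end{equation}
Now test \eqref{eq_critical} with $X=H\nu$. We have $\lambda\,\delta_X\AAA=\lambda\|H\|^2=O(1)$. By \eqref{eq_var_f}, the variation of $\int_\Sigma L\dmu$ is bounded by $C\int_\Sigma(|H|+|\nabla H|+H^2)\dmu=O(\Theta)$. By \eqref{eq_var_W},
\[
2\,\delta_X\WW=\|\nabla H\|^2-\|H\Ao\|^2+O(1).
\]
Together with \eqref{eq_codazzi} this gives
\begin{equation}\label{eq_test_H}
\|H\Ao\|^2=4\|\Div\Ao\|^2+O(\Theta).
\end{equation}
The Bochner formula \eqref{eq_bochner} for $\Ao$, with $\kappa$ taken from \eqref{eq_gauss}, says that
\[
\|\nabla\Ao\|^2+\tfrac12\|H\Ao\|^2=2\|\Div\Ao\|^2+Q+O(1).
\]
By \eqref{eq_test_H} the terms $\frac12\|H\Ao\|^2$ and $2\|\Div\Ao\|^2$ cancel up to $O(\Theta)$, leaving $\|\nabla\Ao\|^2=Q+O(\Theta)$. Young's inequality and \eqref{eq_test_H} then give
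\[
\|\nabla\Ao\|^2\le2Q+C,\qquad\|H\Ao\|^2\le9\|\nabla\Ao\|^2+C\le18Q+C .
\]
Apply the Sobolev inequality \eqref{eq_sobolev} to $u=|\Ao|^2$. With the Cauchy--Schwarz inequality and $|A|^2=\frac12H^2+|\Ao|^2$ we find
\[
Q\le c\,\|\Ao\|^2\bigl(\|\nabla\Ao\|^2+\|H\Ao\|^2+Q+\|\Ao\|^2\bigr)\le c\,\|\Ao\|^2(Q+C).
\]
Choose $\epsilon_2$ so that the last universal constant satisfies $c\,\epsilon_2^2\le\frac12$. Then $Q\le C\|\Ao\|^2$, and so $\|\Ao\|^4\le|\Sigma|\,Q\le CR^2\|\Ao\|^2$.
\end{proof}

\subsection{Concentration Points}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Set $\epsilon_0=\epsilon_2/2$. Lemma \ref{lemma_area} gives $R\le cr$. By \eqref{eq_split} we have $\|\Ao\|^2\le2\epsilon_0^2+Cr_0^2\le\epsilon_2^2$ for small $r_0$. Propositions \ref{prop_average} and \ref{prop_apriori} therefore apply, and
\[
\diam_M\Sigma\le8R,\qquad|\lambda|\le C,\qquad\|\Ao\|\le CR .
\]

Let $q\in\Sigma$ and let $b\in T_qM$ be a unit vector. In normal coordinates at $q$ define
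\[
X^i=b^i-\tfrac12\,b^l\,\partial_l\Gamma^i_{jm}(0)\,x^jx^m .
\]
The tensor $k=\Lie_Xg$ has components $k_{ij}=X^l\partial_lg_{ij}+g_{lj}\partial_iX^l+g_{il}\partial_jX^l$. These vanish at $0$, and their linear part is
\[
b^l\bigl(\partial_l\partial_mg_{ij}-\partial_l\Gamma^j_{im}-\partial_l\Gamma^i_{jm}\bigr)(0)\,x^m .
\]
This vanishes too, as one sees by differentiating $\partial_mg_{ij}=g_{sj}\Gamma^s_{im}+g_{is}\Gamma^s_{jm}$ at $0$. So on $\Sigma$ we have, uniformly in $q$ and $b$,
\[
k=O(R^2),\qquad\nabla^Mk=O(R),\qquad\nabla^MX=O(R).
\]

Hence $\delta_X\AAA=\frac12\int_\Sigma\tr_\Sigma k\dmu=O(R^4)$, and Lemma \ref{lemma_var_U} gives $\delta_X\UU=O(R^2\|\Ao\|)=O(R^3)$. By \eqref{eq_split} and \eqref{eq_var_f}, equation \eqref{eq_critical} reduces to
\[
\int_\Sigma f(x,\nu)\dmu=O(R^3),\qquad\text{where}\quad f(x,v):=d_MF_{(x,v)}\bigl(X(x)\bigr).
\]
Since $\|f\|_{C^1}\le C$, Proposition \ref{prop_average} yields $\bar f(q)=O(R)$. Parallel transport maps unit spheres isometrically onto each other, so taking the mean commutes with $d_M$. By \eqref{eq_Fbar},
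\[
\bar f(q)=d\bar F_q(b)=-\tfrac16\,(d\Phi_L)_q(b).
\]
As $q$ and $b$ were arbitrary, $|\nabla^M\Phi_L|\le CR$ on $\Sigma$. The last assertion follows by letting $r\to0$.
\end{proof}

For the Hawking energy it remains to compute one mean value.

\begin{proof}[Proof of Theorem \ref{thm_hawking}]
Here $L=-\frac14P^2$ with $P=\tr K-K(v,v)$. On $S^2$ the means of $v_i^2$, $v_i^4$ and $v_i^2v_j^2$, $i\ne j$, are $\frac13$, $\frac15$ and $\frac1{15}$. Diagonalizing $K$, we see that $K(v,v)$ has mean $\frac13\tr K$ and that $K(v,v)^2$ has mean $\frac1{15}\bigl((\tr K)^2+2|K|^2\bigr)$. So $P^2$ has mean $\frac25(\tr K)^2+\frac2{15}|K|^2$, and
\begin{equation}\label{eq_Phi_hawking}
\Phi_L=\Sc+\frac35(\tr K)^2+\frac15|K|^2 .
\end{equation}
Now apply Theorem \ref{thm_general}.
\end{proof}

The expansion of the energy needs only Section \ref{section_averages}, and the sphere need not be critical.

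\begin{corollary}[cf. {\cite[Theorem 1.3 and Corollary 3.9]{F}}]\label{cor_expansion}
Let $\Lambda>0$, and let $\Sigma\subset\BB_{\Lambda R}(p)$ be a sphere with $\|\Ao\|^2\le\Lambda R^3$ and $R$ sufficiently small. Then, with constants that also depend on $\Lambda$,
\begin{align*}
\HH_L[\Sigma]&=4\pi-\frac{2\pi}3R^2\,\Phi_L(p)+O(R^3),\\
\EE[\Sigma]&=\frac{R^3}{12}\Bigl(\Sc+\frac35(\tr K)^2+\frac15|K|^2\Bigr)(p)+O(R^4).
\end{align*}
\end{corollary}

\begin{proof}
Insert Proposition \ref{prop_average} with $f=F$ into \eqref{eq_split}. For $q\in\Sigma$ we have $\bar F(q)=-\frac16\Phi_L(p)+O(R)$, which gives the first line. The second follows from \eqref{eq_Phi_hawking}.
\end{proof}

\appendix

\section{Standard Formulas for Surfaces}\label{appendix_formulas}

\subsection*{Normal coordinates}
In normal coordinates at $q\in\BB_{r_0}(p)$ we have $g_{ij}=\delta_{ij}+O(|x|^2)$ and $\Gamma^i_{jm}=O(|x|)$. Thus a surface in $\BB_{3r_0}(q)$ satisfies
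\begin{equation}\label{eq_compare1}
|\gamma-\gamma_E|+|\nu-\nu_E|+\Bigl|\frac{\mathrm{d}\mu}{\mathrm{d}\mu_E}-1\Bigr|\le C|x|^2 .
\end{equation}
Formula \eqref{eq_A_metric} holds for any ambient metric. Applying it to $g$ and to the Euclidean metric gives
\begin{equation}\label{eq_compare2}
|A-A_E|+|\Ao-\Ao_E|\le C\bigl(|x|^2|A|+|x|\bigr).
\end{equation}

\subsection*{The Sobolev inequality}
The Michael--Simon inequality \cite{MS} states that $\|u\|\le c\int_\Sigma(|\nabla u|+|H||u|)\dmu$, with $c$ universal, for every $C^1$ function $u$ on a closed immersed surface in $\R^3$. For small $r_0$, \eqref{eq_compare1} and \eqref{eq_compare2} give $\frac12\gamma\le\gamma_E\le2\gamma$ and $|H_E|\le c(|A|+1)$. Hence spheres in $\BB_{r_0}(p)$ satisfy
\begin{equation}\label{eq_sobolev}
\|u\|\le c\int_\Sigma\bigl(|\nabla u|+(|A|+1)|u|\bigr)\dmu .
\end{equation}

\subsection*{The first variation of $\WW$}
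Under a variation with velocity $u\nu$, the area element changes by $uH\dmu$ and the mean curvature by $-\Delta u-(|A|^2+\Ric(\nu,\nu))u$. Therefore
\begin{equation}\label{eq_var_W}
\delta_{u\nu}\WW=\frac12\int_\Sigma\Bigl(\gamma(\nabla u,\nabla H)-uH|\Ao|^2-uH\Ric(\nu,\nu)\Bigr)\dmu .
\end{equation}

\subsection*{The Bochner formula}
A symmetric trace free $2$-tensor $T$ on a closed surface satisfies
\begin{equation}\label{eq_bochner}
\int_\Sigma\bigl(|\nabla T|^2+2\kappa|T|^2\bigr)\dmu=2\int_\Sigma|\Div T|^2\dmu .
\end{equation}
Indeed, in an orthonormal frame $T_{22}=-T_{11}$ and $T_{21}=T_{12}$, so that
\[
|\nabla T|^2-\nabla_lT_{ij}\nabla_iT_{lj}=\sum_j(\nabla_1T_{2j}-\nabla_2T_{1j})^2=|\Div T|^2 .
\]
Integrate the second term on the left by parts and use $\nabla_l\nabla_iT_{lj}=\nabla_i\nabla_lT_{lj}+2\kappa T_{ij}$.

\section{Two Integrals over the Unit Sphere}\label{appendix_sphere}

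This appendix serves only to compare Theorem \ref{thm_general} with \cite[Theorem 3.6(2)]{F}. That result is phrased in terms of two vectors $V$ and $W$. It asserts that $V=0$ at a concentration point and, under a further vanishing condition on $V$, that $\nabla\Sc=W$ there.

Let $e_1,e_2,e_3$ be an orthonormal basis of $T_pM$. For $v\in S_pM$ put $e_\alpha^T=e_\alpha-v^\alpha v$ and $L_\beta(v)=d_ML_{(p,v)}(e_\beta)$. Collecting the terms in their definitions, the two vectors are
\[
V^\alpha=\int_{S_pM}\bigl(2v^\alpha L-d_VL(e_\alpha^T)\bigr),\qquad
W^\alpha=\frac3{2\pi}\sum_\beta\int_{S_pM}\bigl(3v^\alpha v^\beta L_\beta-d_VL_\beta(v^\beta e_\alpha^T)\bigr).
\]
On the unit sphere $\Div e_\alpha^T=-2v^\alpha$ and $\Div(v^\beta e_\alpha^T)=\delta^{\alpha\beta}-3v^\alpha v^\beta$. Integration by parts gives
\[
V^\alpha=0,\qquad W^\alpha=\frac3{2\pi}\int_{S_pM}L_\alpha=6\,d\bar L_p(e_\alpha).
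\]
So $V$ vanishes at every point for every $L$, and the equation $\nabla\Sc=W$ is the same as $\nabla\Phi_L=0$.

\end{document}
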